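\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\bar}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\ints}{{\mathcal O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[Attaining Good Reduction]
{A Short Proof of Benedetto's Bound for Attaining Good Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P05 Secondary: 37P20, 11S82}
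\keywords{arithmetic dynamics, good reduction, Ax's lemma}

\begin{document}

\begin{abstract}
Suppose that a rational function $\phi$ of degree $d\geq 2$ over a
non-archimedean field $K$ has potentially good reduction.
Benedetto found the optimal bound for the degree of an extension of $K$
over which $\phi$ acquires good reduction.
We give a short algebraic proof of his bound, for arbitrary $K$.
It has three cases, according to the number of poles of $\phi$ in a
certain disk, and it uses neither Berkovich space nor iteration.
We also reprove that the bound is sharp.
\end{abstract}

\maketitle

The notation below is in force in all sections.
\begin{tabbing}
\hspace{1cm} \= \hspace{2cm} \= \kill
\> $K$, $\Kbar$: \> a field and an algebraic closure of it \\
\> $|\cdot|$: \> a non-archimedean absolute value on $\Kbar$ \\
\> $\Khat\subseteq\Cv$: \> the completions of $K$ and $\Kbar$ \\
\> $\ints$: \> the valuation ring $\{x\in\Kbar : |x|\leq 1\}$ \\
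\> $k$, $p$: \> the residue field of $\ints$ and its characteristic \\
\> $q(n)$: \> the largest power of $p$ dividing $n\geq 1$, or $1$ if $p=0$
\end{tabbing}

Good reduction of rational functions, recalled in
Definition~\ref{def:good}, was introduced by Morton and Silverman \cite{MS}.
Suppose that $\phi\in K(z)$ has degree $d\geq 2$ and that some conjugate
of $\phi$ over $\Kbar$ has good reduction.
Rumely \cite{Rum} proved that the conjugating map can be chosen over an
extension of $K$ of degree at most $(d+1)^2$.
Benedetto \cite{Ben} then obtained the following result.

\begin{thmA}[Benedetto]
Let $\phi\in K(z)$ have degree $d\geq 2$ and potentially good reduction,
and set
$$B:=\max\big\{\,d+1,\ \ d\cdot q(d-1),\ \ (d-1)\cdot q(d)\,\big\}.$$
Then some extension $L/K$ of degree at most $B$ admits a map
$h\in\PGL(2,L)$ for which $h^{-1}\circ\phi\circ h$ has good reduction.
\end{thmA}

This is the same $B$ as in \cite{Ben}. Indeed, the maximum is
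$(d-1)q(d)$ when $d\geq 3$ and $p\mid d$, it is $d\,q(d-1)$ when $d\geq 3$
and $p\mid(d-1)$, and it is $d+1$ in all other cases.
The next theorem shows that $B$ cannot be lowered; it applies, for
example, to every discretely valued field.

\begin{thmB}[Benedetto]
Let $d\geq 2$, and let $B$ be as above. Assume that some $\pi\in K$
satisfies $|\pi|^{1/n}\notin|K|$ for every divisor $n\geq 2$ of $B$.
Then some $\phi\in K(z)$ of degree $d$ has potentially good reduction,
but acquires good reduction over no extension of $K$ of degree less than $B$.
\end{thmB}

Benedetto's proof of Theorem~A starts from Rivera-Letelier's
description of potentially good reduction by a totally invariant point
of the Berkovich line. It classifies the fixed components of the
complement of that point, approximates an attracting fixed point by
iteration, and combines four auxiliary theorems in six cases.
Faber \cite[Theorem~B]{Fab} later showed, for $K$ complete and discretely
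valued, that $L/K$ can also be taken separable with purely inseparable
residue extension. His proof rests on MacLane's theory of
approximants, and we do not address this refinement.

Our purpose is to give a simpler proof of Theorem~A.
As in \cite{Ben,Rum}, the problem is to realize the center and the radius of a
disk $D$ over a small field. We control both with one integer,
the number of poles of $\phi$ in $D$.
The radius comes from comparing two coefficients of a conjugate of $\phi$.
The center comes from a version of a lemma of Ax \cite{Ax} in which
$D$ need only contain a \emph{majority} of the roots of a polynomial.
These two steps replace all of the dynamics and Berkovich theory,
and we do not even need to know that $D$ is unique.
The only result we use from valuation theory is that the absolute
value of a complete field extends uniquely to each finite extension.

Several ingredients come from earlier work. The two polynomials to which we apply the
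majority lemma are those behind \cite[Theorems~3.1 and~3.2]{Ben}.
Comparison of coefficients is used in \cite[Lemma~1.2]{Rum} to bound the
denominator of a radius by $d+1$, and a power series form of it is
\cite[Lemma~2.7]{Ben}. The examples for Theorem~B are Benedetto's,
one of them slightly modified. Other sources are noted where they arise.

Section~\ref{sec:background} fixes the definitions, and
Section~\ref{sec:lemmas} contains the two lemmas needed for Theorem~A.
Theorems~A and~B are proved in Sections~\ref{sec:proofA}
and~\ref{sec:proofB}, respectively.

\section{Background}
\label{sec:background}

Finite extensions of $K$ are taken inside $\Kbar$, roots are counted with
multiplicity, and a \emph{unit} is an element of absolute value $1$.
For $r>0$ we put $\Dbar(a,r):=\{x\in\Kbar : |x-a|\leq r\}$.
The coefficient of degree $i$ of a polynomial $H$ is written $H_i$.
If $H\in\ints[w]$, its image in $k[w]$ is written $\bar{H}$.

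\begin{defin}
\label{def:good}
Write a function $\psi\in\Kbar(w)$ of degree $d\geq 1$ in lowest terms as $F/G$,
scaled so that the largest absolute value of a coefficient of $F$ or $G$
is $1$. Then $\psi$ has \emph{good reduction} if $\bar{F}/\bar{G}$ has
degree $d$. It has \emph{potentially good reduction} if one of its
$\PGL(2,\Kbar)$-conjugates has good reduction.
\end{defin}

Equivalently, good reduction means that $\bar{F}$ and $\bar{G}$, viewed as
binary forms of degree $d$, have no common zero in $\PP^1(k)$.
This condition is visibly preserved under conjugation by $\PGL(2,\ints)$.
It implies that $\bar{G}\neq 0$ and, on evaluating at $0$ and $\infty$, that
\begin{equation}
\label{eq:ends}
F_0 \text{ or } G_0 \text{ is a unit, \quad and \quad }
F_d \text{ or } G_d \text{ is a unit.}
\end{equation}

If $H\in\ints[w]$ and $\bar{H}\neq 0$, then
\begin{equation}
\label{eq:count}
H \text{ has exactly } \deg\bar{H} \text{ roots in } \ints.
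\end{equation}
To see this, write
$H=u\prod_{|\alpha|\leq 1}(w-\alpha)\prod_{|\alpha|>1}(1-w/\alpha)$.
Each linear factor has nonzero reduction, so $u$ is a unit, and
\eqref{eq:count} follows on reducing.

\section{Two Lemmas}
\label{sec:lemmas}

For $\phi\in K(z)$, $a\in\Kbar$ and $b\in\Kbar^{\times}$, let
$$\phi_{a,b}(w):=\frac{\phi(a+bw)-a}{b}$$
be the conjugate of $\phi$ by $w\mapsto a+bw$.
It is well known that affine conjugates are the only ones we need
(see, for example, \cite{BM}).

\begin{lemma}
\label{lem:affine}
Let $\phi\in K(z)$ be nonconstant, and let $K\subseteq L\subseteq\Kbar$ be a field.
\begin{enumerate}
\item[(a)] If $h^{-1}\circ\phi\circ h$ has good reduction for some
$h\in\PGL(2,L)$, then so does $\phi_{a,b}$ for some $a\in L$ and $b\in L^{\times}$.
\item[(b)] If $\phi_{a,b}$ has good reduction and $|a'-a|\leq|b|=|b'|$,
then $\phi_{a',b'}$ has good reduction.
\end{enumerate}
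\end{lemma}

\begin{proof}
(a) Swap the columns of $h$, if necessary, so that the larger bottom
entry is on the right, and use that entry to clear the other one.
This makes $h$ upper triangular, and it only multiplies $h$ on the right by an
element of $\GL(2,\ints\cap L)$.

(b) The two functions are conjugate by $w\mapsto(a'-a+b'w)/b$, which lies in
$\PGL(2,\ints)$.
\end{proof}

When the disk contains all the roots of $P$, the next lemma is
\cite[Lemma~2]{Ax} and \cite[Lemma~2.6]{Ben}, and the polynomial $Q$
below is taken from there. See also \cite[\S1]{Roz} and \cite{Fab} for
results on Galois-invariant disks.

\begin{lemma}
\label{lem:majority}
Let $P\in K[z]$ be nonzero, and suppose that $D=\Dbar(a,r)$ contains
exactly $n$ roots of $P$, where $2n>\deg P$.
Then $[K(\alpha):K]\leq q(n)$ for some $\alpha\in D$.
\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_n$ be the roots in $D$, and let
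$E\subseteq\Cv$ be the splitting field of $P$ over $\Khat$.
Any $\Khat$-automorphism $\sigma$ of $E$ permutes the roots of $P$,
preserving multiplicities, and is an isometry because $\Khat$ is complete.
Since $2n>\deg P$, some $\sigma(\beta_i)$ lies in $D$.
Since $|\sigma(\beta_j)-\sigma(\beta_i)|\leq r$ for all $j$, they all do.
These automorphisms act transitively on the roots of each irreducible
factor of $P$ over $\Khat$, so each factor has all or none of its roots
in $D$. Hence
$$R(z):=(z-\beta_1)\cdots(z-\beta_n)\in\Khat[z].$$

Put $q:=q(n)$, and let $Q(t)\in\Khat[t]$ be the coefficient of $z^{n-q}$
in $R(z+t)$. Thus $Q(t)$ is the $q$-th elementary symmetric function of
$t-\beta_1,\ldots,t-\beta_n$. It follows that $|Q(a)|\leq r^q$, and that $Q$ has
leading term $\binom{n}{q}t^q$. Here $\binom{n}{q}$ is a unit:
in $k[x]$ we have $(1+x)^n=(1+x^q)^{n/q}$, so that $\binom{n}{q}=n/q\neq 0$ in $k$.

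Replace the lower coefficients of $Q$ by elements of $K$ close enough to
them that $|Q(a)|\leq r^q$ still holds. The roots
$\alpha_1,\ldots,\alpha_q$ of the new polynomial have degree at most $q$ over $K$,
and $\prod_i|a-\alpha_i|\leq r^q$. So one of them lies in $D$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proofA}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{lem:affine}, there is a closed disk $D$ of radius
$r\in|\Kbar^{\times}|$ such that $\phi_{a,b}$ has good reduction whenever
$a\in D$ and $|b|=r$. Fix such a $b$, and write $\phi=f/g$ with
$f,g\in K[z]$ coprime.
For any $a\in D$, put $z=a+bw$. Then $\phi_{a,b}=F/G$, where
$$F(w):=cb^{-1}\big(f(z)-ag(z)\big),\qquad G(w):=c\,g(z),$$
and $c\in\Kbar^{\times}$ is chosen to scale $F$ and $G$ as in
Definition~\ref{def:good}. Let $s:=\deg\bar{G}$.
By \eqref{eq:count}, $s$ is the number of roots of $g$ in $D$, so it does
not depend on $a$. Note that $G_s$ is a unit, and that if $s<d$, then
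$F_d$ is a unit by \eqref{eq:ends}.

We have $F_i\in cb^{i-1}K(a)$ and $G_i\in cb^{i}K(a)$.
Accordingly, give $F_i$ the \emph{weight} $i-1$, and $G_i$ the weight $i$.
Suppose that two unit coefficients have weights differing by $n\geq 1$.
Taking their quotient shows that $r^n=|t|$ for some $t\in K(a)$.
If $b'$ is an $n$-th root of $t$, then $\phi_{a,b'}$ has good reduction,
and the field $L:=K(a,b')$ satisfies
\begin{equation}
\label{eq:degree}
[L:K]\leq n\cdot[K(a):K].
\end{equation}
It remains to choose $a$, and then the two coefficients.

\smallskip
\textbf{Case 1}: $s=d$.
Since $G_d$ is a unit, $g_d\neq 0$ and
$$|f_d/g_d-a|=|bF_d/G_d|\leq r.$$
We may therefore take $a=f_d/g_d\in K$.
The unit $G_d$ has weight $d$, and by \eqref{eq:ends} there is a unit of weight
$-1$ or $0$. Thus \eqref{eq:degree} gives $[L:K]\leq d+1$.

\smallskip
\textbf{Case 2}: $s=d-1$.
The polynomial $P:=f_d\,g-g_d\,f\in K[z]$ has degree at most $d-1$, and
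$$c^2b^{d-1}P(z)=F_d\,G(w)-G_d\,F(w).$$
The right side reduces to $\bar{F_d}\cdot\bar{G}$, which has degree $d-1$.
So $P$ has exactly $d-1$ roots in $D$, and by Lemma~\ref{lem:majority} we may
take $a$ of degree at most $q(d-1)$ over $K$.
The unit $F_d$ has weight $d-1$, and again there is a unit of weight
$-1$ or $0$. Thus $[L:K]\leq d\cdot q(d-1)$.

\smallskip
\textbf{Case 3}: $s\leq d-2$.
The polynomial $P:=f-zg\in K[z]$ has degree at most $d+1$, and
$$cb^{-1}P(z)=F(w)-wG(w).$$
The reduction of the right side has degree $d$, so $P$ has exactly $d$ roots in $D$.
Since $2d>d+1$, Lemma~\ref{lem:majority} lets us take $a$ of degree at most
$q(d)$ over $K$.
The units $F_d$ and $G_s$ have weights $d-1$ and $s$, where $0\leq s\leq d-2$.
Thus $[L:K]\leq(d-1)\cdot q(d)$.
\end{proof}

\begin{remark}
In the language of \cite{Ben}, the component containing $\infty$ is
not fixed in Case~1, indifferent in Case~2, and attracting in Case~3.
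In Case~3, one fixed point may lie outside $D$, and it need not be
$K$-rational. This is why we allow a minority of the roots to lie outside
the disk in Lemma~\ref{lem:majority}.
\end{remark}

\section{Proof of Theorem B}
\label{sec:proofB}

For sharpness we do need the disk $D$ to be unique. This is known
(see \cite[Lemma~2.1]{Ben} or \cite[Theorem~0.1]{Rum}), and it has a
quick direct proof.

\begin{lemma}
\label{lem:unique}
Let $\phi\in K(z)$ have degree $d\geq 2$. If $\phi_{a,b}$ and $\phi_{a',b'}$
both have good reduction, then $|a'-a|\leq|b|=|b'|$.
\end{lemma}

\begin{proof}
We must show that $h(w):=(a'-a+b'w)/b$ lies in $\PGL(2,\ints)$.
Row and column operations over $\ints$ give
$h(w)=u_1\big(t\cdot u_2(w)\big)$ with $u_1,u_2\in\PGL(2,\ints)$ and $0<|t|\leq 1$.
Write $u_1^{-1}\circ\phi_{a,b}\circ u_1=F/G$ as in Definition~\ref{def:good}.
Then both $F/G$ and
$$u_2\circ\phi_{a',b'}\circ u_2^{-1}(w)=\frac{F(tw)}{t\,G(tw)}$$
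have good reduction. In this last fraction, one of the two constant terms
has absolute value at least $|t|$, by \eqref{eq:ends}, while both coefficients of $w^d$
have absolute value at most $|t|^d$.
But one of the latter is largest among all the coefficients, again by
\eqref{eq:ends}. Hence $|t|\leq|t|^d$, and so $|t|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The hypothesis says that $|\pi|^{1/B}$ has order exactly $B$ in
$\RR_{>0}/|K^{\times}|$. We may also arrange that $|p|\leq|\pi|<1$.
If $|K^{\times}|$ is discrete, replace $\pi$ by a uniformizer; if it is dense,
multiply $\pi$ by a suitable $B$-th power.
Choose $\gamma\in\Kbar$ with $\gamma^B=\pi$.
Any finite extension $L/K$ with $|\gamma|\in|L^{\times}|$ then has
ramification index, and hence degree, at least $B$.

By Lemmas~\ref{lem:affine}(a) and~\ref{lem:unique}, if $\phi_{a,b}$ has good
reduction and $\phi$ acquires good reduction over $L$, then $|b|\in|L^{\times}|$;
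if moreover $|b|<|a|$, then also $|a|\in|L^{\times}|$.
So it suffices to find $\phi$ of degree $d$ with $\phi_{a,b}$ of good reduction,
where either $b=\gamma$, or $b=\gamma a$.

\smallskip
\textbf{Case 1}: $B=d+1$.
Take $\phi(z):=\pi/z^d$, for which $\phi_{0,\gamma}(w)=1/w^d$.

\smallskip
\textbf{Case 2}: $B>d+1$.
Then $B=q(mq-\eps)$, where $q>1$ is a power of $p$, and either $\eps=1$ and
$d=mq$, or $\eps=-1$ and $d=mq+1$. Take
$$\phi(z):=z+\big(\pi^{-\eps}z^q-1\big)^{\eps m},\qquad
a:=\gamma^{\eps B/q},\qquad b:=\gamma a=\gamma^{\eps mq}.$$
Since $a^q=\pi^{\eps}$, substituting $z=a(1+\gamma w)$ gives
$$\phi_{a,b}(w)=w+S(w)^{\eps m},\qquad\text{where}\quad
S(w):=\frac{(1+\gamma w)^q-1}{\gamma^q}.$$
The polynomial $S$ is monic of degree $q$. It lies in $\ints[w]$, because
$|\binom{q}{j}|\leq|p|\leq|\gamma|^q$ for $0<j<q$.
Thus $\phi_{a,b}$ is $w+S^m$ or $(wS^m+1)/S^m$, and in either case it has
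degree $d$ and good reduction.
\end{proof}

\end{document}
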